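\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Bounded multiplicities for portraits of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over $\Qbar$, let $\varphi\in K[z]$ have degree at least $2$, and let $\alpha\in K$ have positive canonical height. We prove that the order of $\varphi^{m+n}(\alpha)-\varphi^m(\alpha)$ at a place where $\alpha$ has preperiod $m$ and minimum period $n$ is bounded independently of the place and of $(m,n)$. The same holds for the primitive divisors of $\varphi^n(\alpha)-\beta$, for any target $\beta$. Thus polynomial orbits over $K$ have no Wieferich places of arbitrarily high order. For arbitrary rational maps we bound these orders by a power of the logarithm of the number of iterations.
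\end{abstract}

\maketitle

\section{Introduction}

In this paper $K$ is the function field of a smooth projective curve over $\Qbar$. A place $\fp$ of $K$ is a point of this curve, and $v_\fp$ is the order of vanishing there. For distinct $x,y\in\bP^1(K)$, we write $i_\fp(x,y)$ for the intersection multiplicity of their graphs above $\fp$; it equals $v_\fp(x-y)$ when $x$ and $y$ are integral at $\fp$. We fix $\varphi\in K(z)$ of degree $d\ge2$, with canonical height $\hhat_\varphi$.

\begin{defi}
Let $\alpha,\beta\in\bP^1(K)$ and let $\fp$ be a place of good reduction. The point $\alpha$ has \emph{portrait $(m,n)$ modulo $\fp$} if its reduction has exact preperiod $m$ and minimum period $n$. The place $\fp$ is \emph{primitive} for $(\varphi^N(\alpha),\beta)$ if $\varphi^N(\alpha)\ne\beta$ and $N\ge0$ is the least integer such that $\varphi^N(\alpha)\equiv\beta\pmod\fp$.
\end{defi}

Extending the theorem of Bang and Zsigmondy, Ingram--Silverman \cite{IS} and Faber--Granville \cite{FG} conjectured that a wandering point realizes almost every portrait modulo some prime. Ghioca, Nguyen and Tucker \cite{GNT} corrected the list of exceptions and proved the conjecture over function fields. Using Yamanoi's theorem, they later produced for almost every admissible portrait \emph{one} place of multiplicity one \cite{GNT2}; see \cite{GrNT} for primitive places. At the end of \cite{GNT} they raised the problem of transversality, in analogy with Thurston's theory for critical points. This problem concerns \emph{all} places with a given portrait. The trivial bound for their multiplicities is $O(d^{m+n})$, and inequalities of $abc$ type leave an error $\epsilon d^{m+n}$. Over $\Q$, the simplest question of this kind is whether $v_p(2^{p-1}-1)$ is bounded.

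For a section of an elliptic surface, the multiplicities of the torsion values are bounded, and almost all equal $1$, by work of Corvaja--Demeio--Masser--Zannier \cite{CDMZ} and Ulmer--Urz\'ua \cite{UU}. Both proofs use the Betti foliation, which a bifurcating family of rational maps does not have. For general $\varphi$, we know of no published subexponential bound that is uniform in the place. Our main result is a constant bound for every polynomial, with no assumption on its critical points.

\begin{thm}\label{main}
Let $\varphi\in K[z]$ have degree $d\ge2$, and let $\alpha,\beta\in\bP^1(K)$ with $\hhat_\varphi(\alpha)>0$. There is a constant $C$ such that, for every place $\fp$ of good reduction:
\begin{itemize}
\item[(a)] if $\alpha$ has portrait $(m,n)$ modulo $\fp$, then $i_\fp(\varphi^{m+n}(\alpha),\varphi^m(\alpha))\le C$;
\item[(b)] if $\fp$ is primitive for $(\varphi^N(\alpha),\beta)$, then $i_\fp(\varphi^N(\alpha),\beta)\le C$.
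\end{itemize}
\end{thm}

\begin{thm}\label{rational}
For an arbitrary $\varphi\in K(z)$ of degree $d\ge2$, the same conclusions hold with $(\log(N+3))^C$ in place of $C$, where $N=m+n$ in {\rm(a)}.
\end{thm}

\begin{remark}
Primitivity cannot be dropped: take $\varphi=z^2$, $\alpha=t$ and $\beta=0$. Nor can one always take $C=1$ outside a finite set of places, since $\varphi^n(\alpha)-\alpha=\varphi^{n-1}(\alpha)^2$ for $\varphi=z^2+t$ and $\alpha=t$.
\end{remark}

\begin{remark}
Theorem~\ref{main} fails in characteristic $p>2$. For $\varphi=z^2$, $\alpha=t$ and $n=(p-1)p^j$, every nonzero root of $\varphi^n(\alpha)-\alpha$ has multiplicity at least $p^{j+1}$.
\end{remark}

The statements are geometric, but the proofs are arithmetic. A place is an algebraic parameter $t$, and its multiplicity can be computed at any Galois conjugate of $t$. We show that at most conjugates the orbit of $\alpha$ is expanding along its whole length, apart from $O(\log\log N)$ very close approaches to critical points. Each approach can multiply the order of contact only by a constant, which gives Theorem~\ref{rational}. For polynomials we then find a region of parameters where each critical point either escapes at a definite rate, or escapes no faster than $\alpha$. In that region a topological count shows that the early approaches have only a bounded total effect.

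We use Baker's determinant bound \cite{Baker} and the regularized energy of Favre and Rivera-Letelier \cite{FRL}. Choosing conjugates by equidistribution follows Baker--DeMarco \cite{BD}. Expansion at almost every parameter for the bifurcation measure is studied in \cite{DGV,JX}, whereas we need it at prescribed algebraic parameters. The topological count adapts the parameter rays of Douady--Hubbard and the parapuzzles of Branner--Hubbard \cite{BH}.

Section~\ref{applications} states two applications, and Section~\ref{prelim} collects notation and known results. The theorems are proved in Section~\ref{proofs}, and the applications in Section~\ref{proofs of applications}. Section~\ref{future} lists what remains open.

\section{Applications}\label{applications}

A polynomial is in \emph{normal form} if it equals $z^d+a_{d-2}z^{d-2}+\dots+a_0$. The simultaneous portrait problem of \cite{GNT} asks for such a polynomial under which $d-1$ given constants have prescribed portraits. It is treated there by imposing the conditions one at a time. We show that the last condition is always met with bounded order of contact.

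\begin{cor}\label{normal form}
Let $c_0,\dots,c_{d-2}\in\Qbar$ be distinct, and prescribe portraits for $c_0,\dots,c_{d-3}$. Let $Y$ be the normalization of an irreducible component of the variety of polynomials in normal form that realize them. Then $Y$ is a curve, and there is $C$ such that, for all $(m,n)$, the function $f\mapsto f^{m+n}(c_{d-2})-f^m(c_{d-2})$ vanishes to order at most $C$ at every point of $Y$ where $c_{d-2}$ has portrait $(m,n)$.
\end{cor}

Theorem~\ref{main} also has content for a single polynomial.

\begin{cor}\label{constant}
Let $f\in\Qbar[z]$ have degree at least $2$, and let $g\in\Qbar(z)$ be different from every $f^n$ with $n\ge0$. There is $C$ such that, for every $n$, each zero of $f^n-g$ in $\Qbar$ that is not a zero of any $f^j-g$ with $0\le j<n$ has multiplicity at most $C$.
\end{cor}

\section{Preliminaries}\label{prelim}

\subsection{Contact parameters and heights}
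A place contributes at most two multiplicities to the theorems, so we may discard finitely many places. We may also change coordinates, and pass to a finite extension of $K$, which can only increase multiplicities. We therefore assume that $K=\Qbar(B)$ for a smooth affine curve $B$ over a number field $F\subset\bC$, and that:
\begin{itemize}
\item $\varphi$ has a homogeneous lift $\Phi$ over $F[B]$ whose resultant is a unit;
\item $\alpha$, $\beta$ and the critical points have nowhere vanishing lifts in $F[B]^2$, and distinct critical points never collide on $B$;
\item if $\varphi$ is a polynomial, it is in normal form and $\alpha,\beta\in F[B]$ (the target $\infty$ has only finitely many primitive places).
\end{itemize}

Write $x_j(t)=\varphi_t^j(\alpha(t))$. We call $t\in B(\Qbar)$ a \emph{contact parameter of length $N$} if $x_0(t),\dots,x_{N-1}(t)$ are distinct and $x_N(t)=y(t)$, where either $y=x_m$ with $m<N$, or $y=\beta$ and $t$ is primitive for $(\varphi^N(\alpha),\beta)$. Its \emph{multiplicity} is $i_t(x_N,y)$. All of this is invariant under $\mathrm{Gal}(\Qbar/F)$. Each length occurs for finitely many $t$, so we may always assume that $N$ is large.

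Embed $B$ in an affine space, with Weil height $h$. For a place $v$ of $F(t)$, let $G_v(X)=\lim d^{-j}\log\|\Phi_t^j(X)\|_v$. Then
\begin{equation}\label{local}
\bigl|G_v(X)-\log\|X\|_v\bigr|\le b_v\quad\text{and}\quad\bigl|\log|\Res\Phi_t|_v\bigr|\le b_v,
\end{equation}
where $b_v=C\log^+\|t\|_v$, increased by $C$ if $v$ lies above a fixed finite set of places of $F$ containing the archimedean ones. With the usual weights $n_v$, we have $\sum n_vb_v\le C(h(t)+1)$, and $\sum n_vG_v(X)$ is the canonical height $\hhat_t(x)$ of the point $x$ with lift $X$; see \cite{CS}.

For a contact parameter, $h(x_j(t))\le\hhat_t(x_N(t))+C(h(t)+1)\le C'(h(t)+1)$ for all $j\le N$. Since $\deg x_j\to\infty$, one fixed large $j$ shows that $h(t)$ is bounded. Hence
\begin{equation}\label{heights}
h(t)\le C,\qquad h(x_j(t))\le C,\qquad\hhat_t(x_j(t))\le Cd^{j-N}\qquad(0\le j\le N).
\end{equation}

Probabilities, and the mean $\bE$, refer to the uniform distribution on the $F$-conjugates of $t$ in $B(\bC)$. Let $[x,x']$ be the chordal distance. For $\xi\in F(t)^*$ and distinct $x,x'\in\bP^1(F(t))$, Liouville's inequality gives
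\begin{equation}\label{Liouville}
\bE\log^+|1/\xi|\le Ch(\xi),\qquad\bE\bigl(-\log[x,x']\bigr)\le C\bigl(h(x)+h(x')+1\bigr).
\end{equation}

\subsection{Green functions and equidistribution}
The Arakelov--Green function is
\[
g_v(x,x')=-\log|X\wedge X'|_v+G_v(X)+G_v(X')-\frac{\log|\Res\Phi_t|_v}{d(d-1)}.
\]
For $t\in B(\bC)$ we write $G_t$ and $g_t$, and we let $\mu_t$ be the equilibrium measure of $\varphi_t$. The following facts are standard \cite{BR,DS}.
\begin{itemize}
\item The function $u_t(x)=G_t(X)-\log\|X\|$ is H\"older continuous in $(t,x)$, with some exponent $\theta\in(0,1]$, for $t$ in any compact set.
\item We have $\int g_t(x,\cdot)\,d\mu_t=0$, and the form $\langle\sigma,\sigma'\rangle=\iint g_t\,d\sigma\,d\sigma'$ is positive semidefinite on signed measures with continuous potentials.
\item The Lyapunov exponent $L=L(t)$ of $\mu_t$ is continuous in $t$ and is at least $\frac12\log d$. For polynomials it is at least $\log d$.
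\end{itemize}

Let $\mu_\alpha=dd^cG_t(\widetilde\alpha(t))$, where $\widetilde\alpha$ is the lift of $\alpha$. The support of $\mu_\alpha$ is the set where $\{x_j\}$ is not a normal family, and its mass is $\hhat_\varphi(\alpha)>0$ \cite{GV}.

\begin{thm}[Yuan--Zhang \cite{YZ}; see also \cite{Gauthier}]\label{equi}
If $t_1,t_2,\ldots\in B(\Qbar)$ are distinct and $\hhat_{t_i}(\alpha(t_i))\to0$, then the sets of $F$-conjugates of the $t_i$ equidistribute in $B(\bC)$ to $\mu_\alpha/\hhat_\varphi(\alpha)$.
\end{thm}

By \eqref{heights}, this applies to contact parameters as $N\to\infty$.

\subsection{Three classical theorems}
We use the following only for polynomials.
\begin{itemize}
\item[(A)] (Ahlfors; see \cite{Bergweiler}.) Take three Jordan domains in $\bC$ with disjoint closures. Any non-normal family of holomorphic functions has a member that maps some subdomain conformally onto one of them.
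\item[(C)] (Carleman; see \cite[Theorem III.67]{Tsuji}.) Let $u_1,u_2\ge0$ be continuous and subharmonic on $D(0,R)$, with $u_1u_2=0$. For $r\le R$, the product of their suprema on $D(0,r)$ is at most $C(r/R)^2\sup u_1\sup u_2$, with $C$ absolute.
\item[(GH)] (Gehring--Hayman; see \cite[Theorem 4.20]{Pom}.) In a simply connected proper subdomain of $\bC$, the diameter of a hyperbolic segment is at most an absolute constant times the diameter of any path in the domain with the same endpoints.
\end{itemize}

\section{Proof of Theorems \ref{main} and \ref{rational}}\label{proofs}

Fix a disc $U$, relatively compact in a coordinate chart of $B(\bC)$, with $\mu_\alpha(U)>0$. Put $\eta=10^{-4}/d$. We let $J$ be a large twentieth power, and we take $N$ large in terms of $J$. Until Section~\ref{end}, constants depend only on $\varphi$, $\alpha$, $\beta$ and $U$. When $t$ is fixed, we often write $x_j$ for $x_j(t)$. Sums over $c$ run over the critical points, with multiplicity.

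\subsection{A preliminary estimate}

\begin{lemma}\label{energy}
Let $t$ be a contact parameter of length $N$, let $J<Q\le N$, and put $\mathcal E_Q=\sum_{J\le i<j<Q}g_t(x_i,x_j)$. Then $\bE\max\{\mathcal E_Q,0\}\le CQ\log Q$.
\end{lemma}

\begin{proof}
We recall Baker's argument \cite{Baker} in order to track its dependence on $t$. Let $M=d^l$. Consider the $M$ products $\prod_{i<l}w_i(\Phi_t^i(X))$, where each $w_i$ is a monomial of degree $d-1$. They form a basis of the forms of degree $M-1$, because $(\varphi_t)_*\mathcal O(d-1)\cong\mathcal O^d$. This holds over any field as long as the resultant is nonzero. Hence the determinant of their values at $X_1,\dots,X_M$ is
\[
\pm(\Res\Phi_t)^{\ell}\prod_{i<j}X_i\wedge X_j,\qquad\ell=\frac{M(M-1)}{2d(d-1)}-\frac{Ml}{2d},
\]
where $\ell$ is found by comparing degrees. By \eqref{local} and Hadamard's inequality, the sum of $g_v$ over the pairs from any $M$ points is at least $-Cb_vMl$.

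Averaging over subsets whose size is the largest available power of $d$, we see that the $v$-adic analogue $\mathcal E_{Q,v}$ of $\mathcal E_Q$ is at least $-Cb_vQ\log Q$. (For fewer than $d$ points, use $g_v\ge-Cb_v$.) The product formula and \eqref{heights} give $\sum n_v\mathcal E_{Q,v}\le Q\sum_{j<Q}\hhat_t(x_j)\le CQ$. Therefore $\sum n_v\max\{\mathcal E_{Q,v},0\}\le CQ\log Q$.
\end{proof}

\subsection{Typical conjugates}
Let $t\in U$ be a contact parameter. Choose rotations $\chi_j$ of the sphere with $\chi_j(x_j)=0$, taking $\chi_N=\chi_m$ if $y=x_m$. Put
\[
P_j=\chi_{j+1}\circ\varphi_t\circ\chi_j^{-1},\qquad\lambda_j=P_j'(0).
\]
If $X$ lifts $x_j$, then $|\lambda_j|=|\det D\Phi_t(X)|\,\|X\|^2/(d\|\Phi_t(X)\|^2)$. Factoring the determinant gives
\begin{equation}\label{derivative}
\log|\lambda_j|=L-\sum_cg_t(x_j,c)+2u_t(x_{j+1})-2u_t(x_j);
\end{equation}
this identity holds at every point of the sphere, and the constant is identified by integrating against $\mu_t$.

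Call an index $j\in[J,N)$ \emph{deep} if $g_t(x_j,c)>j^{0.7}$ for some $c$. This includes the case where $x_j$ is critical. If $j$ is not deep, then $|\lambda_j|\ge\exp(-Cj^{0.7})$. Define
\[
E_j=\sum_{J\le i<j,\ i\text{ not deep}}(\log|\lambda_i|-L).
\]

If $y=x_m$ and $n=N-m$, write
\[
H(w)=\chi_m\circ\varphi_t^n\circ\chi_m^{-1}(w)-w=\xi w^{q_0}+\cdots,\qquad\xi\ne0.
\]
Then $1\le q_0\le2d-1$, since each cycle of parabolic basins contains a critical point.

\begin{prop}\label{typical}
Fix an integer $\kappa\ge2$. For large $J$ and $N$, every contact parameter of length $N$ has a conjugate $t\in U$ with the following properties.
\begin{itemize}
\item[(T1)] Each interval $[a,a^{1.1}]$ with $a\ge J$ contains at most $4d$ deep indices.
\item[(T2)] $|E_j|\le j^{0.96}$ for $J\le j\le N$.
\item[(T3)] For $J\le j<N$, either $x_j$ is critical or $|\lambda_j|\ge\exp(-j^{1+\eta})$.
\item[(T4)] If $y=x_m$ and $n<N^{1-4\eta}$, then $|\xi|\ge\exp(-N^{1-3\eta})$.
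\item[(T5)] $\mu_\alpha(D(t,r))>r^3$ for $r=d^{-J/4}$ and for $r=d^{-\kappa J/4}$.
\end{itemize}
\end{prop}

\begin{proof}
Condition (T5) defines an open subset of $U$. Covering $U$ by $O(r^{-2})$ discs of radius $r/2$ shows that its complement in $U$ has measure $O(d^{-J/4})$. By Theorem~\ref{equi}, a proportion at least $\mu_\alpha(U)/(2\hhat_\varphi(\alpha))$ of the conjugates lie in $U$ and satisfy (T5). It suffices to show that the other conditions fail in $U$ with arbitrarily small probability.

On $U$ we have $|\lambda_j|\asymp\prod_c[x_j,c]$. By \eqref{Liouville} and Markov's inequality, (T3) fails with probability $O(\sum_{j\ge J}j^{-1-\eta})$. Similarly, outside an event of probability $O(N^{-0.1})$,
\begin{equation}\label{last}
\text{$x_j$ is critical for every deep index $j\ge N-2N^{0.6}$.}
\end{equation}

For (T4), use the local coordinates $z-x_j$ (or $1/z$ at infinity). The Taylor coefficients of $\varphi_t$ at $x_j$ of order at most $2d-1$ have bounded height, so those of $\varphi_t^n$ at $x_m$ have height $O(n)$. Passing to the coordinate $\chi_m$ does not decrease the modulus of the leading coefficient of $\varphi_t^n-\mathrm{id}$. So (T4) fails with probability $O(N^{-\eta})$.

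Call $Q$ a \emph{checkpoint} if it is a twentieth power in $(J,N)$, or if $Q=N$. By Lemma~\ref{energy}, outside an event of small probability, $\mathcal E_Q\le Q^{1.1}$ at every checkpoint. We deduce (T1) and (T2) from this.

Let $\delta=Q^{-2/\theta}$, and let $\sigma_x$ be the uniform probability measure on the circle $|\chi|=\delta$, where $\chi$ is a rotation taking $x$ to $0$. The mean value property and the H\"older continuity of $u_t$ give
\[
\langle\sigma_x,\sigma_{x'}\rangle\le g_t(x,x')-\log^+\frac{\delta}{[x,x']}+O(Q^{-2}),
\]
with equality when $[x,x']\ge3\delta$. Also $\langle\sigma_x,\sigma_{x'}\rangle=O(\log Q)$ for all $x,x'$. Thus $\sigma=\sum_{J\le i<Q}\sigma_{x_i}$ satisfies
\begin{equation}\label{regularized}
\langle\sigma,\sigma\rangle+2\sum_{J\le i<j<Q}\log^+\frac{\delta}{[x_i,x_j]}\le CQ^{1.1}.
\end{equation}
Both terms on the left are nonnegative.

Suppose that two indices $i<j<N-2N^{0.6}$ in $[a,a^{1.1}]$ are deep on account of the same critical point. Then $[x_i,x_j]\le C\exp(-a^{0.7})$. Since $\varphi_t$ is uniformly Lipschitz, $[x_{i+l},x_{j+l}]\le\exp(-a^{0.7}/2)$ for $0\le l\le a^{0.6}$. All these indices lie below a checkpoint $Q\le3a^{1.1}$. So \eqref{regularized} gives $a^{1.3}\le Ca^{1.21}$, which is false for large $J$. Together with \eqref{last} and the distinctness of the $x_j$, this proves (T1). In particular, the number $\omega(j)$ of deep indices below $j$ is $O(\log\log j)$.

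By Cauchy--Schwarz, $\langle\sigma,\sigma_c\rangle=O(Q^{0.56})$. The second term of \eqref{regularized} shows that $O(Q^{0.55})$ of the $x_i$ lie within $3\delta$ of $c$, and that $O(1+Q^{0.55}s^{-1/2})$ of them lie within $\delta e^{-s}$ of $c$, for $s\ge2$. Integrating the last bound over $s\le Q^{0.7}$, we find that
\[
S(j)=\sum_{J\le i<j}\ \sum_c\min\{g_t(x_i,c),j^{0.7}\}
\]
satisfies $S(Q)=O(Q^{0.9})$ at each checkpoint. The function $S(j)+Cj$ is nondecreasing, and the gaps between checkpoints are $O(Q^{0.95})$. Hence $S(j)=O(j^{0.95})$ for all $j$. The truncation affects only the deep indices, which contribute $O(j^{0.7}\omega(j))$. Now (T2) follows by summing \eqref{derivative}.
\end{proof}

\subsection{Proof of Theorem \ref{rational}}\label{growth section}
Fix $t$ as in Proposition~\ref{typical}; the constant $\kappa$ is chosen below. Put
\[
f_j(z)=\chi_j(x_j(t+z)),\qquad M_j(r)=\sup_{|z|\le r}|f_j(z)|.
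\]
By the three circles theorem, the maximum modulus $M$ of a holomorphic function has the following property: $\log(M(er)/M(r))$ is nondecreasing in $r$, and it bounds both the order of vanishing at $0$ and the slope of $\log M$ against $\log r$ at smaller radii.

By compactness there is $\epsilon>0$ such that, whenever $|z|$, $|w|$ and $|f_j(z)|$ are at most $\epsilon$,
\begin{equation}\label{recursion}
f_{j+1}(z)=P_j(f_j(z))+O(|z|),\qquad P_j(w)=\lambda_jw+O(|w|^2).
\end{equation}
Moreover $|P_j(w)|\asymp|\sum_{i=1}^dp_{j,i}w^i|$ for $|w|\le\epsilon$, where $\max_i|p_{j,i}|=1$.

Let $\gamma$ be either $1-8\eta$ or $1-6\eta$, and set
\[
\varrho_j=\exp\bigl(E_j-(d+1)^{\omega(j)}j^\gamma\bigr).
\]
By (T1) and (T2),
\begin{equation}\label{sizes}
\exp(-j^{1-5\eta})\le\exp\bigl(-j^\gamma(\log j)^C\bigr)\le\varrho_j\le\exp(-j^\gamma/2).
\end{equation}
We observe $f_j$ at the radius $r_j$ where $M_j(r_j)=\varrho_j$, and we put $\nu_j=\log(M_j(er_j)/\varrho_j)$.

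\begin{prop}\label{growth}
There is $j_0\in[J,\kappa J)$ such that $r_j$ and $\nu_j$ are defined for $j_0\le j\le N$, with $\nu_{j_0}\le C$ and
\[
\nu_{j+1}\le\begin{cases}\nu_j+j^{-2}&\text{if $j$ is not deep,}\\ d\nu_j+C&\text{if $j$ is deep.}\end{cases}
\]
Moreover $\nu_j\le(\log j)^C$, $\ r_{j+1}\le r_j\exp(-(\log j)^{-C})$, and $r_j\le\exp(-j^{1-\eta})$.
\end{prop}

\begin{proof}
Let $R_j\le\epsilon$ be the largest radius such that $M_i(R_j)\le\epsilon$ for all $i\le j$. The Lipschitz bound gives $R_j\ge C^{-j-1}$. On $D(t,R_j)$ the measure $d^j\mu_\alpha$ has a uniformly bounded potential, so $\mu_\alpha(D(t,R_j/2))\le Cd^{-j}$. By (T5), $R_j\le2d^{-j/4}$ for $j=J$ and $j=\kappa J$. If $\kappa$ is a large enough constant, it follows that $R_{j_0+1}\le d^{-1/8}R_{j_0}$ for some $j_0\in[J,\kappa J)$.

Then $M_{j_0+1}(R_{j_0+1})=\epsilon$, so $M_{j_0}(R_{j_0+1})\ge C^{-1}$ by \eqref{recursion}, while $M_{j_0}(R_{j_0})\le\epsilon$. Hence $\log M_{j_0}$ has bounded slope at radii below $R_{j_0+1}$. This gives $er_{j_0}\le R_{j_0+1}\le2d^{-j_0/(4\kappa)}$ and $\nu_{j_0}\le C$.

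Assume the assertions up to $j$, and let $r\in\{r_j,er_j\}$. If $j$ is not deep, then \eqref{recursion} and \eqref{sizes} give
\[
M_{j+1}(r)=|\lambda_j|M_j(r)\bigl(1+O(j^{-3})\bigr),
\]
and by definition $\varrho_{j+1}\le e^{-L}|\lambda_j|\varrho_j$.

Suppose that $j$ is deep. The values of $|f_j|$ on $|z|\le r$ fill $[0,M_j(r)]$. One of them is at distance at least $M_j(r)/(2d+2)$ from the moduli of all roots of $\sum p_{j,i}w^i$. Since $r=o(\varrho_j^d)$, it follows that
\[
M_{j+1}(r)\asymp\max_{1\le i\le d}|p_{j,i}|M_j(r)^i\ge M_j(r)^d.
\]
By definition, $\varrho_{j+1}=o(\varrho_j^d)$ in this case.

Let $\nu'$ be the asserted bound for $\nu_{j+1}$. In both cases we have $M_{j+1}(er_j)\le e^{\nu'}M_{j+1}(r_j)$ and $M_{j+1}(r_j)\ge e^{L/2}\varrho_{j+1}$. By convexity, $r_{j+1}\le r_j\exp(-L/(2\nu'))$ and $\nu_{j+1}\le\nu'$. The recursion gives $\nu'\le C^{\omega(j+1)+1}\le(\log j)^{C'}$. Multiplying the resulting bounds for $r_{i+1}/r_i$ gives $r_{j+1}\le\exp(-(j+1)^{1-\eta})$.
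\end{proof}

\begin{lemma}\label{closing}
The multiplicity of $t$ is at most $1+(2d-1)\max_{N/2\le j\le N}\nu_j$.
\end{lemma}

\begin{proof}
The multiplicity is the order at $0$ of $f_N(z)-\chi_N(y(t+z))$. If $y=\beta$, or if $y=x_m$ with $m<j_0$, the second term is $O_J(|z|)$. If $m\ge j_0$ and $n\ge N^{1-4\eta}$, the Schwarz lemma gives
\[
M_m(er_N)\le er_N/r_m\le\exp\bigl(1-n(\log N)^{-C}\bigr).
\]
In these cases the second term is $o(\varrho_N)$ on $|z|\le er_N$, so the order is at most $\nu_N+1$.

Now let $n<N^{1-4\eta}$. Choose $r\le r_m$ with $M_m(r)=\exp(-N^{1-2\eta})$. For $|z|\le er$, the Lipschitz bound gives $f_N-f_m=H\circ f_m+O(C^nr)$. The function $H$ is bounded on $|w|\le C^{-n}$. So (T4) and Cauchy's estimates give $H(w)=\xi w^{q_0}(1+o(1))$ for $|w|\le e^{\nu_m}M_m(r)$. Finally $C^nr=o(|\xi|M_m(r)^{q_0})$, because $r\le\exp(-m^{1-\eta})$. Comparing the radii $r$ and $er$ shows that the order is at most $q_0\nu_m+1$.
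\end{proof}

Proposition~\ref{growth} and Lemma~\ref{closing} prove Theorem~\ref{rational}.

\subsection{Two counting lemmas for polynomials}
From now on $\varphi$ is a polynomial in normal form, and $c$ denotes a finite critical point. We write $G_t(z)$ for the escape rate, and set
\[
G_\alpha(t)=G_t(\alpha(t)),\qquad G_c(t)=G_t(c(t)),\qquad G^*=\max_cG_c.
\]
These functions are continuous and subharmonic. The function $G_\alpha$ is harmonic outside $Z=\{G_\alpha=0\}$, and $\supp\mu_\alpha=\partial Z$. The B\"ottcher coordinate $\Psi_t$ maps $\{G_t>G^*(t)\}$ conformally onto $\{\log|w|>G^*(t)\}$, and it is holomorphic in $(t,z)$.

A \emph{leaf} over a simply connected domain $V\Subset B(\bC)$ is a holomorphic function $s$ such that $\Psi_t(\varphi_t^l(s(t)))$ is defined and constant for some $l$. Its \emph{level} is the constant $G_t(s(t))$. Suppose that $G_c(t)\ne d^ip$ for all $c$, all $i\ge0$ and all $t\in V$. By the monodromy theorem, each $(t,z)$ with $t\in V$ and $G_t(z)=p$ then lies on exactly one leaf over $V$. We say in this case that the leaves of level $p$ \emph{exist} over $V$.

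We distinguish two cases. In \emph{Case I}, $G^*>0$ somewhere on $\partial Z$. In \emph{Case II}, $G^*=0$ on $\partial Z$.

\begin{lemma}\label{case one}
In Case I there are a domain $W\Subset B(\bC)$ meeting $\partial Z$ and a number $p>0$ with the following properties.
\begin{itemize}
\item[(i)] For each $c$, either $G_c\le CG_\alpha$ on $W$, or $G_c$ omits $pd^{\Z}$ on $W$.
\item[(ii)] For each $A>0$ and each large enough integer $a$, there is $\Lambda$ such that the following holds. Let $p'\in pd^\Z$ be small enough, and let $\Delta\subset W$ be a disc on which $G_\alpha\le Ap'$. Then the leaves of level $d^ap'$ exist over $\Delta$, and $x_a-s$ has at most $\Lambda$ zeros in $\Delta$, with multiplicity, for each such leaf $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $t^*\in\partial Z$ at which the number of escaping critical points is maximal, and call the other critical points \emph{slow}. Let $W_0$ be a small disc around $t^*$. By maximality, $G_c=0$ on $\partial Z\cap W_0$ for slow $c$. After shrinking $W_0$, there is an interval $I=[g_1,g_2]$, with $g_2>g_1>\sup_{W_0}G^*$, such that the remaining $G_c$ omit $d^\Z I$ on $W_0$.

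The filled Julia set at $t^*$ has infinitely many components. So there are three Jordan domains with disjoint closures, each containing a repelling periodic point, whose boundaries lie in the basin of infinity. These properties persist on $W_0$ if it is small enough. By (A), some $x_j$ maps a domain $W\Subset W_0$ conformally onto one of the three. Then $G_\alpha>0$ on $\partial W$. By Rouch\'e's theorem, $x_j$ meets the moving periodic point somewhere in $W$. Thus $Z\cap W$ is compact and nonempty. For slow $c$, the maximum principle gives first $G_c=0$ on $Z\cap W$, and then $G_c\le CG_\alpha$ on $W$. Any $p\in(g_1,g_2)$ now satisfies (i).

Choose $g\in(p,g_2)$ such that no $gd^{-l}$ is a critical value of $G_\alpha$ on $W$. For large $l$, the set $V_l=\{t\in W:G_\alpha(t)<gd^{-l}\}$ is a finite union of smooth Jordan domains that are relatively compact in $W$. Choose an integer $b\ge1$ with $d^b\ge A$, and take $a$ so large that this description holds for $l\ge a$ and that $Cg<g_1d^{a-b}$.

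Let $V$ be a component of $V_l$ with $l\ge a$, and let $i\ge a-b-l$. No $G_c$ takes a value in $d^iI$ on $\overline V$, for any such $i$. Hence the leaves of level $pd^i$ exist over a neighborhood of $\overline V$, and $gd^i$ is a regular value of each $G_t$. It follows that
\[
\mathcal P_i=\{(t,z):t\in\overline V,\ G_t(z)<gd^i\}
\]
is a finite disjoint union of trivial disc bundles over $\overline V$. Each of them contains a leaf of level $pd^i$.

On $\partial V$ we have $G_t(x_a(t))=gd^{a-l}$. So for a continuous section $s$ of $\mathcal P_{a-l}$, the winding number of $x_a-s$ along $\partial V$ depends only on the component containing $s$. If $s$ is holomorphic, it is the number of zeros of $x_a-s$ in $V$. Let $\Lambda$ be the largest of the finitely many winding numbers that occur for $l=a$.

We claim that $\Lambda$ bounds the winding numbers for every $l\ge a$. Let $V'\subset V$ be a component of $V_{l+1}$. Each component of $\mathcal P_{a-l-1}$ over $V'$ contains a leaf $s$ defined over $\overline V$, and this leaf is also a section of $\mathcal P_{a-l}$. The function $x_a-s$ has no more zeros in $V'$ than in $V$, so the claim follows by induction.

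Finally write $p'=pd^{-l-b}$, with $l\ge a$. Then $\Delta$ lies in a component of $V_l$, and the leaves of level $d^ap'$ are sections of $\mathcal P_{a-l}$ over it. This proves (ii).
\end{proof}

\begin{lemma}\label{case two}
In Case II there is $\delta>0$ such that $G^*\le CG_\alpha$ on $\Omega=\{0<G_\alpha<\delta\}$. If $d^a>C$, then $\Theta(t)=\Psi_t(x_a(t))$ is holomorphic on $\Omega$, and there is $\Lambda$ such that $\Theta$ takes each value at most $\Lambda$ times, with multiplicity.
\end{lemma}

\begin{proof}
Let $B'\supset B$ be the complement of the poles of the coefficients of $\varphi$ in the smooth completion of $B$. We work on $B'$, letting $G_\alpha=\infty$ at the poles of $\alpha$. The function $G^*$ is proper on the space of polynomials in normal form, so $\partial Z$ is compact in $B'$. Near each puncture of $B'$, the function $G_\alpha$ is therefore either zero, or positive and harmonic. In the latter case it is bounded away from zero there.

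Hence $\Omega\Subset B'$ for small $\delta$. Its boundary lies in $\partial Z\cup\{G_\alpha=\delta\}$, and the maximum principle gives $G^*\le CG_\alpha$ on $\Omega$. Since $\log|\Theta|=d^aG_\alpha$, the map $\Theta$ is proper from $\Omega$ to the annulus $0<\log|w|<d^a\delta$. It thus has finite degree.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
In Case I we take $U\Subset W$. In Case II we take any $U$, put $p=1$, and call every critical point slow. Fix $J$. We will choose a constant $A$ depending only on $d$; fix $a\ge J$ and $\Lambda$ accordingly, as in Lemma~\ref{case one} or Lemma~\ref{case two}. Let $t$ be as in Proposition~\ref{typical}, with $N$ large.

Write $r_j,\nu_j$ for the quantities of Section~\ref{growth section} with $\gamma=1-8\eta$, and $r_j',\nu_j'$ for those with $\gamma=1-6\eta$. We will find $k\in[N^{0.5},N^{0.55}]$ such that
\begin{equation}\label{goal}
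\nu_k'\le d^d\Lambda+1.
\end{equation}
By (T1), at most $32d$ deep indices lie in $[k,N)$. So \eqref{goal} and Proposition~\ref{growth} bound $\nu_j'$ for all $j\ge k$, and Lemma~\ref{closing} then proves the theorem.

\smallskip
\emph{Step 1: choice of the time.}
Consider the integers $k=\lfloor N^{0.51(1+25\eta)^i}\rfloor$ for $0\le i\le4d$. The intervals $[k^{1-20\eta},2k]$ are disjoint and lie in $[N^{0.5},N^{0.55}]$. By (T1), one of them contains no deep index, and we fix that $k$. By (T2) and (T3), for $J\le i\le j\le2k$,
\begin{equation}\label{quiet}
\sum_{i\le l<j,\ \lambda_l\ne0}(\log|\lambda_l|-L)=O(k^{1-10\eta}).
\end{equation}
Put $\tau=k^{1-7\eta}$ and $\tau'=(d+1)^d\tau$. The points $x_j$ with $j\le N$ lie in a fixed bounded set, so near them the charts $\chi_j$ are uniformly comparable to the Euclidean one.

\smallskip
\emph{Step 2: choice of the radius.}
Write $f_k=\sum_{i\ge1}a_iz^i$ and $\psi(\sigma)=\max_i(\log|a_i|+i\sigma)$. Then $\psi(\sigma)\le\log M_k(e^\sigma)\le\psi(\sigma+1)$. So for $\sigma\le\log r_k-2$, the convex function $\psi$ has integer slopes at most $2\nu_k$, and hence at most $2\nu_k$ corners.

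Call $r\le e^{-6}r_k$ \emph{regular} if $\log r$ is at distance at least $4$ from the corners. If $q$ is the slope there, then $|f_k(z)/(a_qz^q)-1|\le1/9$ for $r\le|z|\le er$. The irregular radii account for a set of values of $\log M_k(r)$ of measure $O(\nu_k^2)=o(\tau)$.

Let $\Gamma(\rho)$ be the maximum of $G_t$ on $\{|\chi_k|\le\rho\}$. By \eqref{quiet}, $|(\varphi_t^l)'(x_k)|\ge e^{5\tau'}$ for $l=\lceil6\tau'/\log d\rceil$. Cauchy's estimate shows that $\varphi_t^l$ cannot map $\{|\chi_k|\le e^{-4\tau'}\}$ into the bounded set $\{G_t\le1\}$. Thus $\Gamma(e^{-4\tau'})\ge e^{-7\tau'}$. As $\Gamma$ is nondecreasing and is bounded for small $\rho$, there is an absolute constant $A_0$ such that
\begin{equation}\label{doubling}
\Gamma(\rho)\le A_0\Gamma(\rho/4)
\end{equation}
for at least half of the values $\log\rho\in[-3\tau',-2\tau']$.

By \eqref{sizes}, all these values are attained by $\log M_k(r)$ with $r_k'<r\le e^{-6}r_k$. We may therefore fix a regular $r$ in this range such that $\rho=M_k(r)$ lies in $[e^{-3\tau'},e^{-2\tau'}]$ and satisfies \eqref{doubling}. Let $q$ be the corresponding slope, and put $\Delta=D(t,r)$. By convexity $\nu_k'\le q+1$. It remains to prove that $q\le d^d\Lambda$.

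\smallskip
\emph{Step 3: a leaf that meets $x_k$ exactly $q$ times.}
Since $G_t(x_k)\le Cd^{k-N}$, there is a point $\zeta$ with $|\chi_k(\zeta)|\le\rho/4$ whose level $p_k=G_t(\zeta)$ lies in $pd^\Z$ and is at least $\Gamma(\rho/4)/d$. Put $p_i=d^{i-k}p_k$ for $i\le k$. Recall that $r\le\exp(-k^{1-\eta})$. H\"older continuity and \eqref{doubling} give
\begin{equation}\label{level}
G_\alpha\le2d^{-k}\Gamma(\rho)\le Ap_0\quad\text{on }\Delta,\qquad A=2dA_0.
\end{equation}

By Rouch\'e's theorem, $x_k$ takes the value $\zeta$ at some point of $\Delta$. There $0<G_\alpha\le Cd^{-k}$, so $G_c\le Cd^{-k}$ for slow $c$. Put $R=\exp(-k^{1-\eta}/2)$. By H\"older continuity, $G_c=O(R^\theta)$ on $D(t,R)$ for slow $c$. Consider bounded levels that are at least $\exp(-k^{1-2\eta})$, and that in Case I belong to $pd^\Z$. The leaves of these levels exist over $D(t,R)$ and are uniformly bounded. By the Schwarz lemma,
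\begin{equation}\label{flat}
\text{each such leaf varies by $O(R)$ over $\Delta$.}
\end{equation}
Let $s_k$ be the leaf through $(t,\zeta)$. Then $|\chi_k\circ s_k|\le\rho/2$ on $\overline\Delta$. Since $r$ is regular, $x_k-s_k$ has exactly $q$ zeros in $\Delta$, with multiplicity.

\smallskip
\emph{Step 4: discs along the orbit.}
For $a\le i\le k$, let $\omega_0(i)\le d-1$ be the number of critical points among $x_a,\dots,x_{i-1}$. Put
\[
\log\rho_i=-(d+1)^{\omega_0(i)}\tau+\sum_{a\le l<i,\ \lambda_l\ne0}(\log|\lambda_l|-L),\qquad D_i=\{|\chi_i|<\rho_i\}.
\]
By \eqref{quiet}, $e^{-\tau'}\le\rho_i\le e^{-\tau/2}$. Let $t'\in\Delta$ and $i<k$. If $\lambda_i\ne0$, then $\rho_i=o(|\lambda_i|)$ and $|\lambda_i|\rho_i=e^L\rho_{i+1}$. If $\lambda_i=0$, then $|P_i(w)|\ge C^{-1}|w|^d$ on a fixed neighborhood of $0$, and $\rho_{i+1}=o(\rho_i^d)$. In both cases $r=o(\rho_{i+1})$. Hence $\varphi_{t'}(\partial D_i)$ misses $D_{i+1}$, and $\varphi_{t'}$ is injective on $D_i$ when $\lambda_i\ne0$. This gives the following principle.
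\begin{itemize}
\item[(P)] Suppose that $\varphi_{t'}(z)\in D_{i+1}$ for all $(t',z)$ in a connected subset of $\Delta\times\bC$. If $z\in D_i$ for one of these pairs, then $z\in D_i$ for all of them.
\end{itemize}
The same holds with all the radii halved. By downward induction,
\begin{equation}\label{tube}
|\chi_i(x_i(t'))|<\rho_i/2\qquad(t'\in\Delta,\ a\le i\le k).
\end{equation}

\smallskip
\emph{Step 5: Case I.}
By \eqref{level} and Lemma~\ref{case one}, over $\Delta$ we have
\[
x_k-s_k=\prod_s(x_a-s),
\]
where $s$ runs over the leaves with $\varphi^{k-a}(s)=s_k$. Each factor has at most $\Lambda$ zeros. If a factor has a zero, then \eqref{tube} and (P) show that $\varphi^{i-a}(s)$ takes its values in $D_i$ for all $a\le i\le k$. The map $\varphi_t$ is injective on all but at most $d-1$ of the $D_i$ with $i<k$, and distinct leaves are disjoint. So at most $d^d$ factors have a zero, and $q\le d^d\Lambda$.

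\smallskip
\emph{Step 6: Case II.}
Critical points may now escape quickly at parameters of $\Delta\cap Z$, so the leaves of level $p_a$ need not exist over $\Delta$. We use external rays instead.

Every zero $t'$ of $x_k-s_k$ in $\Delta$ lies in $\Omega$. Since $\Psi_{t}(x_k(t))=\Theta(t)^{d^{k-a}}$ on $\Omega$, its order equals that of $\Theta-\Theta(t')$. For $a\le i\le k$, the point $x_i(t')$ has level $p_i>G^*(t')$, and so it has an external angle $\vartheta_i(t')$. By Lemma~\ref{case two}, it suffices to show that $\vartheta_a$ takes at most $d^d$ values on these zeros.

Put $T=k^{1-5\eta}$ and $i_1=\lceil k^{1-4\eta}\rceil$. Define
\[
\ell_i=\max\{p_i,e^{-9T}\}\quad(i\ge i_1),\qquad\ell_i=d^{i-i_1}\ell_{i_1}\quad(i<i_1).
\]
Then $p_i\le\ell_{i+1}/d\le\ell_i$, and \eqref{flat} applies to the levels $\ell_i$ and $\ell_{i+1}/d$. Let $\mathcal R_i(t')$ be the segment of the external ray of $\varphi_{t'}$ that starts at $x_i(t')$ and ends at level $\ell_i$. We show in Step 7 that
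\begin{equation}\label{short ray}
\operatorname{diam}\mathcal R_i(t')=O(e^{-T})\qquad(i_1\le i\le k).
\end{equation}

Granting this, both $\mathcal R_i(t')$ and the leaf over $\Delta$ through its endpoint lie in $D_i$. For $i\ge i_1$ this follows from \eqref{flat}, \eqref{tube} and $e^{-T}=o(\rho_i)$. For $i<i_1$ it follows downward from (P).

Now consider the leaf through the point of $\mathcal R_i(t')$ of level $\ell_{i+1}/d$. It determines $\vartheta_i(t')$. Its image under $\varphi$ is the leaf of level $\ell_{i+1}$ and angle $\vartheta_{i+1}(t')$, so by (P) it lies in $D_i$. Hence $\vartheta_{i+1}(t')$ determines $\vartheta_i(t')$ if $\lambda_i\ne0$, and it leaves at most $d$ choices otherwise. As $\vartheta_k$ is the same at all the zeros, $\vartheta_a$ takes at most $d^d$ values. Thus $q\le d^d\Lambda$.

\smallskip
\emph{Step 7: proof of \eqref{short ray}.}
We may assume that $p_i<e^{-9T}$. Put $x=x_i(t')$, $u=G_{t'}$, $\sigma_0=e^{-T}$ and $\sigma_*=d^{i-k}e^T$. Since $p_k\ge e^{-T}$, we have $\sigma_*\le e^{-7T}$ and $u(x)\ge\sigma_*e^{-2T}$.

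No index in $[i_1,k]$ is deep. So \eqref{quiet}, \eqref{tube} and $L\ge\log d$ give $|(\varphi_{t'}^l)'(x)|\ge d^le^{-T/2}$ for $l\le k-i$. For $\sigma_*\le\sigma\le\sigma_0$, apply Cauchy's estimate as in Step 2, with the least $l$ such that $d^l\sigma\ge e^T$. This gives
\begin{equation}\label{lower}
\sup_{D(x,\sigma)}u\ge\sigma e^{-2T}.
\end{equation}

Let $\ell=\sigma_*e^{-3T}/2$, and let $\mathcal A$ be the component of $\{u>\ell\}\cap D(x,\sigma_0)$ containing $x$. We claim that $u(x')\ge e^{-8T}$ for some $x'\in\mathcal A$. Among the radii $\sigma=2^{-j}\sigma_0\ge\sigma_*$ with $j\ge0$, take the largest one for which
\[
\sup_{\mathcal A\cap D(x,\sigma)}u\ge\sigma e^{-3T}.
\]
The smallest of these radii has this property. If $\sigma=\sigma_0$, the claim holds. Otherwise, by maximality and \eqref{lower}, $D(x,2\sigma)\setminus\mathcal A$ contains a point where $u\ge\sigma e^{-2T}$. Apply (C) to the parts of $(u-\ell)^+$ on $\mathcal A$ and off $\mathcal A$. Since $u$ is bounded on $D(x,\sigma_0)$, we obtain
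\[
\sigma^2e^{-5T}\le C(\sigma/\sigma_0)^2\sup_{\mathcal A}u,
\]
and the claim follows.

Since $i\ge i_1$, we have $\ell>Cd^{-k}\ge G^*(t')$. So $\mathcal A$ lies in the simply connected domain $\mathcal D=\{u>G^*(t')\}\cup\{\infty\}$. Harnack's inequality for $u-G^*(t')$ at $x$ and $x'$ shows that $\partial\mathcal D$ comes within $2\sigma_0$ of $x$. The filled Julia set has capacity $1$, so it contains a point at distance at least $1/2$ from $x$. Sending that point to infinity distorts distances near $x$ by a bounded factor, so we may apply (GH) and Koebe's theorem to $\mathcal D$.

By (GH), the hyperbolic segment from $x$ to $x'$ has diameter $O(\sigma_0)$. Consider the geodesic triangle with vertices $x$, $x'$ and $\infty$. The segment $\mathcal R_i(t')$ lies on the side from $x$ to $\infty$, and each of its points is hyperbolically farther from $\infty$ than $x'$ is. As hyperbolic triangles are thin, $\mathcal R_i(t')$ stays within bounded hyperbolic distance of the side from $x$ to $x'$. Koebe's theorem now gives \eqref{short ray}. This proves \eqref{goal}, and with it Theorem~\ref{main}.\qed

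\section{Proof of the applications of Theorem \ref{main}}\label{proofs of applications}

\begin{proof}[Proof of Corollary~\ref{normal form}]
We use \cite[Lemma 5.3]{GNT}, which states the following. Suppose that $f\in K[z]$ is in normal form, that some coefficient is nonconstant, and that $a_i$ is constant for $i>l$, where $0\le l\le d-2$. Then at most $l$ constants have canonical height less than $1/d$.

The variety in question is locally defined by $d-2$ equations in $\mathbb A^{d-1}$, so $\dim Y\ge1$. If $\dim Y\ge2$, then $Y$ contains a curve on which $a_{d-2}$ is constant. The $d-2$ constants $c_0,\dots,c_{d-3}$ are preperiodic over that curve, contradicting the lemma with $l=d-3$. So $Y$ is a curve. Over its function field, the lemma with $l=d-2$ gives $\hhat_f(c_{d-2})\ge1/d$. Every point of $Y$ is a place of good reduction, and Theorem~\ref{main}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{constant}]
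Apply Theorem~\ref{main}(b) to $K=\Qbar(t)$, $\varphi=f$, $\alpha=t$ and $\beta=g(t)$. Here $\hhat_\varphi(\alpha)=1$.
\end{proof}

\section{Future directions}\label{future}

We expect that, apart from places where the orbit of $\alpha$ passes through a critical point, all but finitely many of the multiplicities in Theorem~\ref{main} equal $1$. We have not proved this. Our argument allows a bounded number of deep indices late in the orbit, and a single one can create a tangency.

We also expect a constant bound for all rational maps. By Proposition~\ref{growth} and Lemma~\ref{closing}, it would suffice to bound $\nu_k$ at one time $k\in[N^{1/2},N/2]$, and it is only for this purpose that we used the basin of infinity.

Our constants are not explicit, and we have not treated constant fields larger than $\Qbar$. Finally, the proofs rest on varying the parameter analytically, so they do not apply to the conjecture of \cite{IS,FG} over number fields.

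\end{document}
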